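# Norm-perturbed biprojective APN functions for every Frobenius exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Qu and Li proved that two norm-perturbed functions of Helleseth, Ichanska and Kaleyski are APN on $\mathbb F_{2^{2m}}$ for odd $m$ with $3\nmid m$. Calderini removed the condition $3\nmid m$. These results and their predecessors concern only the Frobenius exponents $1$ and $(m-1)/2$. We prove the APN property for every $m\ge2$ and every exponent coprime to $m$, and we determine the Walsh spectrum. For $m\geq 9$ we show that the family has exactly $\varphi(m)$ CCZ-classes, of which at most four were known to be APN. The invariant used for this classification also gives an exponential lower bound on the number of APN functions in odd dimensions divisible by three.

## 1. Introduction and results

Let $K=\mathbb F_{2^m}$ with $m\ge 2$, and let $\operatorname{Tr}$ be the absolute trace. Put
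$$t_j(z)=z+z^2+\dots+z^{2^{j-1}}\qquad(z\in K).$$
Since $t_{j+m}=t_j+\operatorname{Tr}$, the map $t_j$ depends only on $j \bmod 2m$, and this defines it for all integers $j$. We have
$$t_{i+j}=t_i+t_j^{2^i},\qquad t_j(z)^2+t_j(z)=t_j(z^2+z)=z^{2^j}+z. \tag{1}$$

For $k\ge1$, $\sigma=2^k$ and $\alpha\in K^*$, define $F_{k,\alpha}:K^2\to K^2$ by
$$
F_{k,\alpha}(x,y)=\begin{pmatrix}
x^{\sigma+1}+xy^\sigma+\alpha y^{\sigma+1}+\sqrt\alpha\;t_k(xy)\\[2pt]
x^{\sigma^2+1}+\alpha x^{\sigma^2}y+(1+\alpha)^\sigma xy^{\sigma^2}+\alpha y^{\sigma^2+1}+\sqrt{\alpha^{\sigma+1}}\;t_{2k}(xy)
\end{pmatrix}.
$$
This depends only on $k\bmod 2m$. Replacing $k$ by $k+m$ is a switching: it adds $\sqrt\alpha\operatorname{Tr}(xy)$ to the first coordinate. Without the two $t$-terms, the function is Göloğlu's biprojective function [Gol], as extended in [CLV].

Call $\alpha$ *admissible* for $k$ if $\xi^{\sigma+1}+\xi+\alpha$ has no root in $K$. Admissible elements always exist, because $\xi\mapsto\xi^{\sigma+1}+\xi$ sends both $0$ and $1$ to $0$ and so is not onto.

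### Previous results

The function $F_{k,\alpha}$ was known to be APN in the following cases, up to the symmetry $k\mapsto-k$.

| $k \bmod 2m$ | $\alpha=1$, $3\nmid m$ | all admissible $\alpha$ |
|---|---|---|
| $1$ | Li, Zhou, Li, Qu [LZLQ] | Calderini, Li, Villa [CLV] |
| $m+1$ | Helleseth, Ichanska, Kaleyski [HIK] for odd $m$; Ichanska, Kaleyski [IK] | Calderini [Cal, Thm. D] |
| $\frac{m-1}2$ and $\frac{3m-1}2$, $m$ odd | conjectured in [HIK], proved by Shi, Qu, Li [SQL] | Calderini [Cal, Thm. E] |

To obtain the published forms in the first two rows, substitute $(\sqrt\alpha\,x,\sqrt\alpha\,y)$ and divide the coordinates by $\alpha^{3/2}$ and $\alpha^{5/2}$. In the last row, take $k=\frac{m-1}2+em$ with $e\in\{0,1\}$ and square the second coordinate. Since $t_{2k}(z)^2=z+\operatorname{Tr}(z)$, this gives exactly the function $\mathcal G_{e,\alpha}$ of [Cal]. For $\alpha=1$ it is the function $\mathcal G_e$ of [SQL].

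The idea that the exponent may vary is due to Ichanska and Kaleyski, who put the functions with $\alpha=1$ into two conjecturally APN series [IK, Conjecture 2]. We rely on [Cal] for the content of [IK], and we have not compared their normalisation with ours for general exponents. In [Cal], inequivalence of the switching families is established by computation for $m=9$.

### New results

**Theorem 1.** Let $m\ge2$, $k\ge 1$ and $\alpha\in K^*$. Then $F_{k,\alpha}$ is APN if and only if $\gcd(k,m)=1$ and $\alpha$ is admissible. More generally, for admissible $\alpha$ its differential uniformity is $2^{\gcd(k,m)}$.

**Theorem 2.** Let $k,l$ be coprime to $m$, and let $\alpha,\alpha'$ be admissible for $k,l$ respectively.

**(a)** $F_{k,\alpha}$ has the classical Walsh spectrum. In particular its nonlinearity is $2^{2m-1}-2^m$.

**(b)** For $m\ge9$, the functions $F_{k,\alpha}$ and $F_{l,\alpha'}$ are CCZ-equivalent if and only if $l\equiv\pm k\pmod{2m}$. So the family has exactly $\varphi(m)$ CCZ-classes.

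**(c)** For $m\ge 9$ and $k\not\equiv\pm1\pmod{2m}$, the function $F_{k,\alpha}$ is not CCZ-equivalent to any of the following:

1. a function $\mathbb F_{2^r}^d\to\mathbb F_{2^r}^d$, $rd=2m$, each of whose $d$ coordinates is a sum of two products of two additive maps;
2. a function $x^3+a^{-1}R(x)$ on $\mathbb F_{2^{2m}}$, where $R$ is quadratic with values in $\mathbb F_8$;
3. a power function.

Type 1 includes all biprojective functions, all quadratic binomials, the Zhou–Pott and Taniguchi functions, the quadrinomials of [BBMM] and the triprojective functions of [GK2]. Type 2 includes $x^3+\operatorname{Tr}(x^9)$ [BCL] and its variants with the trace to $\mathbb F_8$.

The table accounts for four classes when $m$ is odd and two when $m$ is even. Hence, for $m\ge9$, we obtain $\varphi(m)-4$ further classes for odd $m$ and $\varphi(m)-2$ for even $m$. These numbers are always positive.

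The method of Theorem 2 also applies in three variables.

**Theorem 3.** For every $m\ge7$ there are at least $(2^m-2)/(2m)$ pairwise CCZ-inequivalent quadratic APN functions on $\mathbb F_2^{3m}$.

Kaspers and Zhou [KZ] proved an exponential bound in even dimension. We know of no earlier exponential bound in odd dimension. For comparison, the triprojective family has exactly $\varphi(m)$ classes [MLH].

### Results used

For a quadratic function $F$, its *polarisation*
$$D_F(A,X)=F(A+X)+F(A)+F(X)+F(0)$$
is biadditive. The differential uniformity of $F$ is the largest size of $\ker D_F(A,\cdot)$ for $A\ne0$. We use three published results, none of them in the proof of Theorem 1.

- [Y1] Two CCZ-equivalent quadratic APN functions are EA-equivalent.
- [Y2] A quadratic APN function that is CCZ-equivalent to a power function is EA-equivalent to a Gold function.
- [KKK], in the form stated in [Cal, Thm. 2.7]: let $F$ be a quadratic APN function in even dimension with $F(0)=0$. If every nonzero value of $F$ has at least three preimages, then $F$ has the classical Walsh spectrum.

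## 2. A semilinear description

We use the determinantal description of [SQL] and [Cal]. Let $V=K^2$ and $[X,Y]=\det(X\ Y)$. Put
$$\Phi(x,y)=\alpha^{-1/2}\,(\alpha y^\sigma,\;x^\sigma+y^\sigma).$$
Then $\Phi$ is a $\sigma$-semilinear bijection, and
$$[\Phi X,\Phi Y]=[X,Y]^\sigma. \tag{2}$$
Its square is
$$\Phi^2(x,y)=\alpha^{-(\sigma+1)/2}\bigl(\alpha x^{\sigma^2}+\alpha y^{\sigma^2},\;x^{\sigma^2}+(1+\alpha)^\sigma y^{\sigma^2}\bigr).$$
Dividing the coordinates of $F_{k,\alpha}$ by $\sqrt\alpha$ and $\sqrt{\alpha^{\sigma+1}}$ therefore gives
$$F_{k,\Phi}(X)=\bigl([X,\Phi X]+t_k(xy),\ [X,\Phi^2X]+t_{2k}(xy)\bigr),\qquad X=(x,y). \tag{3}$$

The element $\alpha$ is admissible exactly when $[X,\Phi X]\neq0$ for all $X\ne0$, that is, when $\Phi$ has no invariant $K$-line. We call any $\sigma$-semilinear map of $V$ *admissible* if it satisfies (2) and has no invariant line. Formula (3) defines $F_{k,\Phi}$ for every such map.

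## 3. Proof of Theorem 1

If $\Phi$ has an invariant line, the polarisation of (3) vanishes on that line. The line has at least four elements, so the function is not APN.

Now let $\Phi$ be admissible, and let $K_0=\mathbb F_{2^{\gcd(k,m)}}$ be the fixed field of $\sigma$. On the four-dimensional $K$-space of pairs $P=(A,X)\in V\times V$, consider the quadratic form and its polar form
$$N(P)=[A,X],\qquad \langle (A,X),(A',X')\rangle=[A,X']+[A',X].$$
The polar form is alternating and nondegenerate. Let $\Phi$ act on both entries of a pair. By (2),
$$N(\Phi P)=N(P)^\sigma,\qquad \langle\Phi P,\Phi P'\rangle=\langle P,P'\rangle^\sigma.$$
The polarisation of (3) vanishes at $P=(A,X)$ if and only if
$$\langle P,\Phi P\rangle=t_k(N(P)),\qquad \langle P,\Phi^2P\rangle=t_{2k}(N(P)). \tag{4}$$

Call $P$ *free* if $A$ and $X$ are linearly independent over $K_0$. Every pair that is not free satisfies (4), with both sides zero. We show that no free pair does. The kernel in each direction $A\ne0$ is then $K_0A$, and the theorem follows.

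**Lemma 4.**

(i) If $P$ is free and $(\lambda,\mu)\in K^2\setminus\{0\}$, then $\lambda P+\mu\Phi P$ is free.

(ii) No free pair $Y$ satisfies $N(Y)=\langle Y,\Phi Y\rangle=0$.

*Proof.* (i) The map $\lambda+\mu\Phi$ is $K_0$-linear on $V$. It is injective because $\Phi$ has no invariant line.

(ii) If $Y$ is free and $N(Y)=0$, then $Y=(A,\nu A)$ with $A\ne0$ and $\nu\notin K_0$. Hence $\langle Y,\Phi Y\rangle=(\nu+\nu^\sigma)[A,\Phi A]\ne0$. ∎

Suppose that a free pair $P$ satisfies (4). Put $P_i=\Phi^iP$, $T=N(P)$ and $b=t_k(T)$. By (1) and (4),
$$\langle P_0,P_1\rangle=b,\quad \langle P_1,P_2\rangle=b^\sigma,\quad \langle P_0,P_2\rangle=b+b^\sigma,\quad b^2+b=T+T^\sigma. \tag{5}$$

**Step 1: $b\neq0$.** The pair $Y=P_0+P_1$ is free, and (5) gives
$$N(Y)=T+T^\sigma+b=b^2,\qquad \langle Y,\Phi Y\rangle=b+(b+b^\sigma)+b^\sigma=0.$$
By Lemma 4(ii), $b\ne0$. It follows that $T\neq0$ and that $P_0,P_1$ span a two-dimensional space $\Pi$.

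**Step 2: $T=u^2+u$ for some $u\in K$.** Put
$$R=(1+\Phi)(Y/b)=Y/b+\Phi Y/b^\sigma .$$
This pair is nonzero by Lemma 4(i). Step 1 and (5) give
$$N(R)=1+1=0,\qquad \langle R,Y\rangle=0,\qquad \langle R,P_1\rangle=1+1=0.$$
So $\Pi$ lies in the three-dimensional space $R^\perp$.

Since $N(R)=0$, both entries of $R$ lie on one line $\ell\subset V$. The form $N$ vanishes on the two-dimensional space $\ell\times\ell$, which contains $R$. Hence $\ell\times \ell$ also lies in $R^\perp$, and it meets $\Pi$ nontrivially. Thus there is $(\lambda,\mu)\ne(0,0)$ with
$$0=N(\lambda Y+\mu P_0)=\lambda^2b^2+\lambda\mu b+\mu^2T.$$
Here $\mu\ne0$, because $b\neq 0$. So $u=\lambda b/\mu$ satisfies $u^2+u=T$. In particular $u\ne0$.

**Step 3: contradiction.** Write $u_i=u^{\sigma^i}$. By (1), $b=t_k(u^2+u)=u_0+u_1$. Therefore
$$N(P_i)=u_i^2+u_i,\qquad \langle P_i,P_j\rangle=u_i+u_j\qquad(0\le i,j\le2).$$
The pair $Z=u_1P_0+u_0P_1$ is free, and $\Phi Z=u_2P_1+u_1P_2$. But
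$$
\begin{aligned}
N(Z)&=u_1^2(u_0^2+u_0)+u_0^2(u_1^2+u_1)+u_0u_1(u_0+u_1)=0,\\
\langle Z,\Phi Z\rangle&=u_1u_2(u_0+u_1)+u_1^2(u_0+u_2)+u_0u_1(u_1+u_2)=0.
\end{aligned}
$$
This contradicts Lemma 4(ii) and proves Theorem 1. ∎

## 4. Equivalences within the family, and the Walsh spectrum

In Sections 4 and 5 we assume $\gcd(k,m)=1$. The next lemma and its use for the Walsh spectrum follow the treatment of the unperturbed functions in [GK1] and [Köl].

**Lemma 5.** Let $\Phi,\Phi'$ be admissible $\sigma$-semilinear maps.

(i) The map $\Omega=\Phi^m$ is $K$-linear, with characteristic polynomial $\xi^2+\xi+1$.

(ii) There is a nonzero $K$-linear map $g$ with $g\Phi=\Phi'g$, and every such $g$ has determinant $1$.

*Proof.* A $\sigma$-semilinear map $\Theta$ of a nonzero $K$-space with $\Theta^m=1$ has a nonzero fixed vector. Indeed, for $v\neq0$ the vector $\sum_{j<m}\lambda^{\sigma^j}\Theta^jv$ is fixed, and it is nonzero for some $\lambda\in K$ by independence of characters.

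(i) By (2), $\det\Omega=1$. Since $\Omega$ commutes with $\Phi$, its trace is fixed by $\sigma$ and so lies in $\mathbb F_2$. If the trace were $0$, then $\ker(\Omega+1)$ would be nonzero and $\Phi$-invariant, which forces $\Omega=1$. Then $\Phi$ would fix a nonzero vector, a contradiction.

(ii) By (i), $\Omega$ and $\Omega'=\Phi'^m$ are similar. So the space of $K$-linear $g$ with $\Omega'g=g\Omega$ is nonzero. On it, $\Theta(g)=\Phi'g\Phi^{-1}$ is $\sigma$-semilinear and $\Theta^m=1$. A nonzero fixed vector is the required $g$. The kernel of any such $g$ is $\Phi$-invariant, so $g$ is invertible. By (2), $\det g=(\det g)^\sigma$, so $\det g=1$. ∎

We draw two consequences.

**(E1)** With $g$ as in (ii), the functions $F_{k,\Phi'}\circ g$ and $F_{k,\Phi}$ have the same polarisation. So the EA-class of $F_{k,\Phi}$ does not depend on $\Phi$.

**(E2)** By (1), $t_{-j}=t_j^{2^{-j}}$. Together with (2), this shows that the two coordinates of $F_{-k,\Phi^{-1}}$ are the $\sigma^{-1}$-th and $\sigma^{-2}$-th powers of those of $F_{k,\Phi}$.

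These prove the "if" part of Theorem 2(b).

*Proof of Theorem 2(a).* The polarisation of $[X,\Omega X]$ is $\operatorname{tr}(\Omega)[A,X]=[A,X]$, which is also the polarisation of $xy$. So replacing $xy$ by $[X,\Omega X]$ in (3) changes the function only by an additive map. The new function is invariant under $\Omega$, which has order three and fixes no nonzero vector. Now apply Theorem 1 and [KKK]. ∎

## 5. Inequivalence

### 5.1 An invariant

We view a quadratic function as a space of alternating forms, as in [Ed], but we extend scalars to $E=\overline{\mathbb F}_2$. For a quadratic function $F:V\to V'$ between $\mathbb F_2$-spaces, put
$$\mathcal C(F)=\{\phi\circ D_F:\ \phi\in\operatorname{Hom}_{\mathbb F_2}(V',E)\}.$$
This is an $E$-space of biadditive maps $V\times V\to E$. If $V'$ is a power of a finite field, it is spanned by the Frobenius powers of the coordinates of $D_F$.

The *support* of a biadditive map $\beta$ is the $E$-span of the maps $\beta(A,\cdot)$ in $\operatorname{Hom}_{\mathbb F_2}(V,E)$. The *rank* of $\beta$ is the dimension of its support. It equals the rank of the coefficient matrix of $\beta$ in any $E$-basis of $\operatorname{Hom}_{\mathbb F_2}(V,E)$.

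An EA-equivalence between $F$ and $F'$ gives an additive bijection $L$ with $L^*\mathcal C(F')=\mathcal C(F)$, where $(L^*\beta)(A,X)=\beta(LA,LX)$. The map $L^*$ is $E$-linear, carries supports to supports, and commutes with squaring of values. By [Y1], the number
$$\rho(F)=\dim_E\operatorname{span}\{\beta\in\mathcal C(F):\operatorname{rank}\beta\le4\}$$
is therefore a CCZ-invariant of quadratic APN functions.

When $V=K^d$, let $H_r$ be the $E$-span of the $2^r$-th powers of the $d$ coordinate functions. Then
$$\operatorname{Hom}_{\mathbb F_2}(V,E)=\bigoplus_{r\bmod m}H_r,$$
and an additive bijection $L$ with $L^*H_0=H_0$ is $K$-linear.

### 5.2 The forms of rank at most four

Let $m\geq 9$, $V=K^2$ and $\mathcal C=\mathcal C(F_{k,\Phi})$. Write $A_i=\Phi^iA$ and $X_i=\Phi^iX$. The two coordinates of $X_i$ form a basis of $H_{ki}$, so any $m$ consecutive $X_i$ give a basis of $\operatorname{Hom}_{\mathbb F_2}(V,E)$. Put
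$$T_i=[A_i,X_i],\qquad B_{i,j}=[A_i,X_j]+[A_j,X_i].$$
Raising these forms to the power $\sigma$ adds $1$ to every index, and adding $m$ to every index changes nothing. Let $1\le h<m$ satisfy $hk\equiv1\pmod m$. Then $T_i^2=T_{i+h}$.

The space $\mathcal C$ is spanned by the forms $B_{i,i+1}+t_k(T_i)$ and $B_{i,i+2}+t_{2k}(T_i)$. Identify a sequence $(a_i)_{i \bmod m}$ with $a=\sum a_iz^i\in E[z]/(z^m+1)$, and put $\tau_j=\sum_{i=0}^{j-1}z^{hi}$. Then $\mathcal C$ consists of the forms
$$\beta=\sum_{i\bmod m}\bigl(a_iB_{i,i+1}+c_iB_{i,i+2}+d_iT_i\bigr),\qquad d=\tau_k\,a+\tau_{2k}\,c, \tag{6}$$
with $a$ and $c$ arbitrary. In particular $\dim\mathcal C=2m$.

Since $\tau_{2k}=(1+z)\tau_k$, the space $\mathcal C$ contains the $m$ independent forms
$$\Delta_i=B_{i,i+1}+B_{i+1,i+2}+B_{i,i+2}=\delta^*B_{i,i+1},\qquad\text{where }\delta=1+\Phi.$$
The map $\delta$ is an additive bijection of $V$.

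**Proposition 6.** If $m\ge9$ and $k\not\equiv\pm1\pmod{2m}$, then the elements of $\mathcal C$ of rank at most four are exactly those of $\bigcup_i(E\Delta_i+E\Delta_{i+1})$. In particular $\rho(F_{k,\Phi})=m$.

*Proof.* The form $\lambda B_{i,i+1}+\mu B_{i+1,i+2}$ depends on $X$ only through the four coordinates of $X_{i+1}$ and $\lambda X_i+\mu X_{i+2}$. So all the listed elements have rank at most four.

Conversely, let $\beta$ as in (6) have rank at most four. By (E2), passing to $(-k,\Phi^{-1})$ preserves $\mathcal C$, and it reverses the cyclic order of the $\Delta_i$. So we may assume $h<m/2$.

**Step 1: two consecutive indices are unused.** The coefficient matrix of $\beta$ consists of $2\times2$ blocks indexed by $\mathbb Z/m$. Each block is zero or invertible. Block $(i,j)$ is zero when $i$ and $j$ have cyclic distance at least three. Let $U$ be the set of nonzero block rows, which by symmetry is also the set of nonzero block columns.

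Suppose that $U$ meets every pair of consecutive residues. Let $i,i'$ be cyclically successive elements of $U$, so that their distance is at most two. The residues at distance at least three from both form an arc of length at least $m-7\ge2$. So there is $j\in U$ for which the blocks $(i,j)$ and $(i',j)$ vanish.

We claim that rows $i$ and $i'$ have the same zero pattern. If not, we may assume that block $(i,r)$ is zero and block $(i',r)$ is nonzero. Choose nonzero blocks $(i,s)$ and $(i'',j)$. Rows $i,i',i''$ and columns $s,r,j$ then give a block triangular matrix of rank six, a contradiction.

Hence all rows in $U$ have the same zero pattern, and so all blocks in $U\times U$ are nonzero. This contradicts the vanishing of block $(i,j)$. Therefore there is $p$ with $p-1,p\notin U$. In particular,
$$d_{p-1}=d_p=a_p=c_{p-1}=c_p=0. \tag{7}$$

In the basis given by $X_p,\dots,X_{p+m-1}$, no nonzero term of (6) wraps around. So the matrix of $\beta$ is $S\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, where $S$ is the symmetric matrix with $S_{ii}=d_i$, $S_{i,i+1}=a_i$, $S_{i,i+2}=c_i$ and zero entries at greater cyclic distance. We have $\operatorname{rank}S\le2$.

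Multiplying the relation in (6) by $1+z^h$ gives
$$(1+z^h)d=(1+z)a+(1+z^2)c. \tag{8}$$
Equivalently, $(S\mathbf 1)_i=d_{i-h}$ for all $i$, where $\mathbf 1$ is the all-ones vector.

**Step 2: $d=0$.** Suppose $d\ne0$. Put $v_i=\sqrt{d_i}$ and $v'=S\mathbf 1$. For every vector $f$ we have $f^{\mathsf T}Sf=(v^{\mathsf T}f)^2$. So $v$ is orthogonal to $\ker S$ and lies in the image of $S$.

Since $d_p=0$ and $h$ generates $\mathbb Z/m$, there is $j$ with $v_{j-h}\ne0$ and $v_j=0$. Then $v'_j=d_{j-h}\ne0$. So $v,v'$ form a basis of the image of $S$, and
$$S=\lambda vv^{\mathsf T}+\mu(vv'^{\mathsf T}+v'v^{\mathsf T})+\nu v'v'^{\mathsf T}$$
for some $\lambda,\mu,\nu\in E$. From $S_{jj}=0$ we get $\nu=0$. Comparing coefficients of $v'$ in $S\mathbf 1=v'$ then gives $\mu\sum_iv_i=1$. This has two consequences.

- We have $S_{j-h,j}=\mu v_{j-h}v'_j\ne0$, so $h\in\{1,2\}$.
- We have $d(1)=(\sum_i v_i)^2\ne0$. Since $d(1)=k\,a(1)$ by (6), also $a(1)\ne0$.

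Write $hk=1+wm$ with $w$ an integer. Multiplying the relation in (6) by $1+z+\dots+z^{h-1}$ gives
$$(1+z+\dots+z^{h-1})\,d=a+(1+z)c+w\,a(1)\sum_{i=0}^{m-1}z^i.$$
Compare coefficients of $z^p$, using (7) and $h\le2$. We get $w\,a(1)=0$, so $w$ is even. Then $hk\equiv1\pmod{2m}$, which forces $h=1$ and $k\equiv1\pmod{2m}$. This was excluded.

**Step 3.** With $d=0$, equation (8) says that all coefficients of $a+(1+z)c$ are equal. By (7), they are zero. Hence $\beta=\sum c_i\Delta_i$, which has the same rank as $\sum c_iB_{i,i+1}$.

Since $c_{p-1}=0$, the latter form has matrix $S'\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, where $S'$ is the adjacency matrix of a path with edge weights $c_i$. If $c_ic_j\ne0$ for two distinct nonadjacent indices, then the principal minor of $S'$ on $i,i+1,j,j+1$ is $c_i^2c_j^2\neq0$. This is impossible, since $\operatorname{rank}S'\le2$. So $c$ is supported on two adjacent indices. ∎

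For $k=1$, the forms $B_{i,i+1}+T_i$ and $\Delta_i$ have rank at most four and span $\mathcal C$. Together with (E2), this gives
$$\rho(F_{k,\Phi})=2m\qquad\text{if } k\equiv\pm1\pmod{2m}. \tag{9}$$

### 5.3 Proof of Theorem 2(b)

Suppose that $F_{k,\Phi}$ and $F_{l,\Phi'}$ are CCZ-equivalent. We use primes for the objects attached to the second function. By [Y1], $L^*\mathcal C'=\mathcal C$ for some additive bijection $L$. By (9) and Proposition 6, if one of $k,l$ is $\pm1\bmod 2m$, then so is the other. So assume that neither is.

Since $E$ is infinite, the planes $E\Delta_i+E\Delta_{i+1}$ are the maximal subspaces of $\mathcal C$ consisting of forms of rank at most four. The lines $E\Delta_i$ are their nonzero pairwise intersections. Hence $L^*\Delta'_0=\kappa\Delta_j$ for some $j$ and some $\kappa\neq 0$.

The map $\Phi^*$ preserves $\mathcal C$ and adds $1$ to every index. Replacing $L$ by $L\Phi^{-j}$, we may assume $j=0$. Then $g=\delta'L\delta^{-1}$ satisfies
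$$g^*B'_{0,1}=\kappa B_{0,1}, \tag{10}$$
and $\kappa\in K^*$ because both forms take values in $K$.

Taking supports in (10) gives $g^*(H_0+H_l)=H_0+H_k$. Raise this to the power $2^{-l}$ and intersect the two equalities. We obtain
$$g^*H_0=(H_0+H_k)\cap(H_{-l}+H_{k-l}). \tag{11}$$
This space is nonzero, so $l\equiv\pm k\pmod m$.

By (E1) and (E2), it remains to exclude the case $l=k+m$, $\Phi'=\Phi$. Apply the argument above to this pair. Now (11) reads $g^*H_0=H_0$, so $g$ is $K$-linear. The $H_0\otimes H_k$ part of (10) is
$$[gA,\Phi gX]=\kappa[A,\Phi X].$$
Hence $g^{-1}\Phi g=(\kappa/\det g)\,\Phi$.

Since $\gcd(\sigma-1,2^m-1)=1$, we can write $\kappa/\det g=\lambda^{\sigma-1}$ with $\lambda\in K^*$. Then $g_0=\lambda^{-1}g$ commutes with $\Phi$. By Lemma 5 it has determinant $1$, so it fixes all the forms $T_i$ and $B_{i,j}$.

For $\mu\in K^*$ put $\psi_\mu=\delta^{-1}\mu\delta$. The map $\mu\mapsto\psi_\mu$ is a group homomorphism. We have $L=\psi_\lambda g_0$, so $\psi_\lambda^*\mathcal C'=\mathcal C$.

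The map $\Phi^*$ preserves both $\mathcal C$ and $\mathcal C'$, and $\Phi\psi_\lambda\Phi^{-1}=\psi_{\lambda^\sigma}$. Hence also $\psi_{\lambda^\sigma}^*\mathcal C'=\mathcal C$, and so $\psi_{\lambda^{\sigma-1}}^*$ preserves $\mathcal C$. But $\lambda$ is a power of $\lambda^{\sigma-1}$. Therefore $\psi_\lambda^*$ preserves $\mathcal C$, and $\mathcal C'=\mathcal C$.

Since $t_{k+m}=t_k+\operatorname{Tr}$, it follows that $\operatorname{Tr}(T_0)=\sum_iT_i$ lies in $\mathcal C$. This form has $a=c=0$ and $d\ne0$, contradicting (6). Hence $l\equiv\pm k\pmod{2m}$.

Finally, there are $2\varphi(m)$ residues modulo $2m$ coprime to $m$, and none equals its negative. So there are exactly $\varphi(m)$ classes. ∎

### 5.4 Proof of Theorem 2(c)

A quadratic function $G$ that is CCZ-equivalent to $F_{k,\alpha}$ has $\dim\mathcal C(G)=2m$ and $\rho(G)=m$. The polarisation of a product of two additive maps has rank at most two.

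For type 1, the space $\mathcal C(G)$ is therefore spanned by forms of rank at most four. This gives $\rho(G)=2m$, a contradiction.

For type 2, we have $aG+(aG)^8=ax^3+a^8x^{24}$. The polarisations of the Frobenius powers of this function have rank at most four. They span a space of dimension at least $2m-3>m$, again a contradiction.

Type 3 reduces by [Y2] to the Gold functions, which are of type 1. ∎

## 6. Proof of Theorem 3

The functions used here have the same shape as the second family of [LZLQ]; compare also [BBMM]. What is new is the count. We include the short APN proof for completeness.

**The functions.** Let $q=2^m$ and $V=\{x\in E:x^{q^3}+x^q+x=0\}$. This is a three-dimensional $K$-space, on which $\Phi(x)=x^2$ is a semilinear bijection. On any $\Phi$-invariant subspace, the characteristic polynomial of $\Phi^m$ lies in $\mathbb F_2[\xi]$, and its roots are roots of the irreducible polynomial $\xi^3+\xi+1$. So $\Phi$ has no invariant line or plane.

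Identify $V$ with $K^3$. The map $Q(x,y,z)=(yz,zx,xy)$ has the cross product as its polarisation. With $\delta=1+\Phi$ and $\gamma\in K\setminus\mathbb F_2$, put
$$G_\gamma(X)=Q(\delta X)+(1+\gamma)Q(X).$$
Its polarisation is
$$
\begin{aligned}
D_\gamma(A,X)&=\delta A\times\delta X+(1+\gamma)A\times X\\
&=\gamma\,A\times X+A\times\Phi X+\Phi A\times X+\Phi A\times\Phi X.
\end{aligned}
$$

Suppose $D_\gamma(A,X)=0$ with $A\neq 0$. If $A\times X\ne0$, then $\delta A,\delta X$ span the same plane as $A,X$. That plane is then $\Phi$-invariant, which is impossible. So $X=\mu A$, and $0=D_\gamma(A,X)=(\mu^2+\mu)A\times\Phi A$ gives $\mu\in\mathbb F_2$. Thus $G_\gamma$ is APN.

**The forms of rank at most four.** Let $W_i$ be the span of the $2^i$-th powers of the three coordinates of $D_\gamma$. Put $X_i=\Phi^iX$ and $\gamma_i=\gamma^{2^i}$. For $w\in E^3$, let $\hat w$ be the matrix of the form $w\cdot(A\times X)$. It has rank two if $w\ne0$.

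For an invertible matrix $M$ we have $MA\times MX=\det(M)M^{-\mathsf T}(A\times X)$. It follows that $W_i$ consists of the forms $\beta_i(w)$, $w\in E^3$, whose matrix in the coordinates $(X_i,X_{i+1})$ is
$$\begin{pmatrix}\gamma_i\hat w&\hat w\\ \hat w&\hat w\end{pmatrix}.$$
The nonzero ones have rank four, and their supports together span $H_i+H_{i+1}$.

Let $\beta=\sum_{i\bmod m}\beta_i(w_i)$ have rank at most four, and put $I=\{i:w_i\ne0\}$.

- Suppose $|I|\ge3$. Since $m\ge7$, three elements of $I$ can be labelled $i_1<i_2<i_3\le i_1+m-3$. The block rows $i_1,i_2,i_3$ and block columns $i_1+1,i_2+1,i_3+1$ form a block triangular matrix of rank at least six. This is impossible.
- If $I$ consists of two nonadjacent indices, then $\beta$ has rank eight. This is also impossible.
- If $\beta=\beta_i(w)+\beta_{i+1}(w')$ with $w,w'\neq 0$, then block row and column operations give $\operatorname{diag}(\gamma_i\hat w,\hat u,\hat w')$, where $u=(1+\gamma_i^{-1})w+(1+\gamma_{i+1})w'$. So $u=0$.

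Hence the forms of rank at most four in $\mathcal C(G_\gamma)$ lie in a union of $2m$ three-dimensional subspaces.

**Counting.** Write $W_0(\gamma)$ for the space $W_0$ attached to $G_\gamma$. We claim that if $L^*W_0(\gamma'')=W_0(\gamma')$ for an additive bijection $L$, then $\gamma'=\gamma''$.

Taking supports shows that $L^*$ preserves $H_0+H_1$. Taking square roots shows that it preserves $H_{-1}+H_0$. So it preserves $H_0$, and $L$ is $K$-linear. Put $\Psi=L^{-1}\Phi L$. Then there is a $3\times3$ matrix $C$ over $E$ with
$$\gamma''A\times X+A\times\Psi X+\Psi A\times X+\Psi A\times\Psi X=C\,D_{\gamma'}(A,X).$$
The $H_0\otimes H_0$ part shows that $C$ is the scalar $\kappa=\gamma''/\gamma'$. The $H_0\otimes H_1$ part gives $\Psi=\kappa\Phi$. The $H_1\otimes H_1$ part then gives $\kappa^2=\kappa$. So $\kappa=1$, which proves the claim.

Now fix $\gamma$. For each $\gamma'$ with $G_{\gamma'}$ CCZ-equivalent to $G_\gamma$, use [Y1] to choose $L$ with $L^*\mathcal C(G_{\gamma'})=\mathcal C(G_\gamma)$. Since $E$ is infinite, $L^*W_0(\gamma')$ is one of the $2m$ subspaces above. By the claim, different $\gamma'$ give different subspaces. So each CCZ-class contains at most $2m$ of the $2^m-2$ functions $G_\gamma$. ∎
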